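\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}

\title{Detection of correlations and a reversible chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the general lower bound of Arias-Castro, Bubeck and
Lugosi for detecting a set of correlated components in a Gaussian vector. The
alternative hypothesis is realized as one step of a reversible Markov chain
whose stationary law is the null hypothesis. The exponential moment in the
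bound is then the density with which this chain returns to its starting point
in two steps, and it can be read off with no integral to evaluate. We also
show, by a short coupling argument, that the generalized likelihood ratio test
is powerless for every fixed correlation when the correlated set is arbitrary
and of sublinear size.
\end{abstract}

\section{Introduction}

This paper is about deciding, from a single Gaussian vector, whether some
unknown group of its components is correlated. The main result of Arias-Castro,
Bubeck and Lugosi~\cite{ABL12} limits what any test can achieve in this problem.
It involves the overlap of two random candidate groups, together with a constant
that comes out of an $n$-dimensional Gaussian integral. We show that both have a
common source in the rule for composing two steps of a Markov chain, and that
this rule can take the place of the computation.

\subsection{Setting and notation}

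Fix $\rho\in(0,1)$ and a nonempty class $\cC$ of $k$-element subsets of
$\{1,\dots,n\}$. For $S\in\cC$, let $\bA_S$ be the $n\times n$ matrix with ones
on the diagonal, $\rho$ in position $(i,j)$ when $i,j$ are distinct elements of
$S$, and zeros elsewhere. Put
\[
\P_0=\cN(0,\bI),\qquad \P_S=\cN(0,\bA_S),\qquad
\P_1=\frac1{|\cC|}\sum_{S\in\cC}\P_S .
\]
Given one observation $X\in\R^n$, we test $\P_0$ against the family
$\{\P_S: S\in\cC\}$. The \emph{average risk} of a test $f:\R^n\to\{0,1\}$ and
the \emph{Bayes risk} are
\[
R(f)=\P_0\{f(X)=1\}+\P_1\{f(X)=0\},\qquad R^*=\inf_f R(f).
\]
An average over $\cC$ is at most the maximum, so lower bounds on $R^*$ apply to
the minimax risk as well. We write $\E_0$ for expectation under $\P_0$, $\phi$
for the standard normal density, and $\one$ for the vector $(1,\dots,1)$.
Throughout, $U$ is a standard normal variable independent of all other random
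choices.

\subsection{Relation to previous work}

Theorem~\ref{thm:lower} below is Theorem~2.1 of~\cite{ABL12}. The proof given
there conditions on the common factor in Berman's representation~\cite{Berman}
of equicorrelated variables, compares two Neyman--Pearson tests, truncates the
factor, and applies the Cauchy--Schwarz inequality. Most of its length goes into
the resulting second moment, which is found by expanding over pairs of sets,
separating three kinds of coordinates, completing a square and integrating. The
extension to several observations in~\cite{ABL15} follows the same route. We
keep the conditioning, the truncation and the Cauchy--Schwarz step, and the
credit for them belongs to~\cite{ABL12}. Overlaps play the same role in the
detection of means; see~\cite{ABDL,IS}.

The tools we substitute are classical. For a reversible chain, the second moment
of the density after $t$ steps equals the return density after $2t$ steps; this
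is a standard device in the study of mixing times~\cite{AF,LP}. Exponential
moments of overlaps also occur in that subject, notably in the work of Miller
and Peres~\cite{MP}. The kernel~\eqref{eq:mehler} is Mehler's~\cite{Mehler}. It
has been used, through its traces and its Hermite expansion, to test for
correlation between two data sets under an unknown matching~\cite{WXY,JWX}. We
are not aware of an earlier derivation of Theorem~\ref{thm:lower} from a return
density.

\subsection{Contribution and content of the paper}

In Section~\ref{sec:lower} we prove the lower bound of~\cite{ABL12} for every
class and with the original constants. The argument is self-contained. It uses
neither the Neyman--Pearson lemma nor any expansion of the kernel, and the
Gaussian computation is reduced to the fact that a sum of independent normal
variables is normal. In Section~\ref{sec:glrt}, which is independent of
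Section~\ref{sec:lower}, we turn to the other theorem of~\cite{ABL12}, on the
failure of the generalized likelihood ratio test (GLRT). For fixed $\rho$ we
obtain a stronger statement, with a shorter proof given in the Appendix.

\section{Lower bounds}\label{sec:lower}

We start with one coordinate and then pass to an arbitrary class.

\subsection{The case of one coordinate}

For $|r|<1$, an \emph{$r$-move} sends $x\in\R$ to $rx+\sqrt{1-r^2}\,W$, where
$W$ is a fresh standard normal variable. In particular, a $0$-move forgets $x$.
Dividing the $\cN(rx,1-r^2)$ density by $\phi(y)$ gives the transition density
relative to the standard normal law,
\begin{equation}\label{eq:mehler}
m_r(x,y)=\frac1{\sqrt{1-r^2}}
\exp\biggl(\frac{2rxy-r^2(x^2+y^2)}{2(1-r^2)}\biggr).
\end{equation}
This is symmetric in $x$ and $y$, and $m_0=1$. On the diagonal,
\begin{equation}\label{eq:diag}
m_\rho(u,u)=e^{\nu_u},\qquad\text{where}\quad
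\nu_u:=\frac{\rho u^2}{1+\rho}-\frac12\log(1-\rho^2).
\end{equation}
Finally,
\begin{equation}\label{eq:compose}
\text{\emph{an $r$-move followed by an $s$-move is an $rs$-move,}}
\end{equation}
since the outcome is normal with mean $rsx$ and variance
$s^2(1-r^2)+1-s^2=1-r^2s^2$. In terms of densities, \eqref{eq:compose} reads
$\int m_r(x,z)m_s(z,y)\phi(z)\,dz=m_{rs}(x,y)$. This is the convolution formula
for normal densities, so it holds at every $(x,y)$, the diagonal included.

\subsection{The general lower bound}

\begin{theorem}[\cite{ABL12}]\label{thm:lower}
Let $S,S'$ be independent and uniform on $\cC$, and let $Z=|S\cap S'|$. With
$\nu_a$ as in~\eqref{eq:diag}, every $a>0$ satisfies
\[
R^*\ge \P\{|U|\le a\}\Bigl(1-\tfrac12\sqrt{\E e^{\nu_aZ}-1}\Bigr).
\]
In particular, $R^*\ge 0.6-0.3\sqrt{\E e^{\nu_1Z}-1}$.
\end{theorem}

\begin{proof}
Define a Markov chain on $\R^n$ as follows. At each step, draw $S$ uniformly
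from $\cC$, and independently apply a $\sqrt\rho$-move to each coordinate in $S$
and a $0$-move to each other coordinate. Relative to $\P_0$, the transition
density is
\[
p(x,y)=\E\prod_{i\in S}m_{\sqrt\rho}(x_i,y_i)=p(y,x).
\]
Write $L_u=p(u\one,\cdot)$.

\emph{One step gives the alternative.} Start the chain at $U\one$. Given $S$,
the outcome is centered normal with covariance $\bA_S$. Hence $\P_1$ has density
$\E L_U$ relative to $\P_0$.

\emph{Two steps give the overlap.} By~\eqref{eq:compose}, two steps with sets
$S$ and $S'$ amount to a $\rho$-move on each coordinate in $S\cap S'$ and a
$0$-move on the rest. By the symmetry of $p$ and~\eqref{eq:diag},
\begin{equation}\label{eq:return}
\E_0L_u^2=\int p(u\one,z)\,p(z,u\one)\,\P_0(dz)
=\E\prod_{i\in S\cap S'}m_\rho(u,u)=\E e^{\nu_uZ}.
\end{equation}

Now take any test $f$. We have $R(f)=\E h(U)$, where
$h(u)=\E_0f+\E_0[(1-f)L_u]\ge0$. Since $\E_0L_u=1$ and $|f-\frac12|=\frac12$,
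the Cauchy--Schwarz inequality and~\eqref{eq:return} give
\[
h(u)=1-\E_0\bigl[(f-\tfrac12)(L_u-1)\bigr]
\ge 1-\tfrac12\sqrt{\E e^{\nu_uZ}-1}.
\]
Use this with $\nu_u\le\nu_a$ when $|u|\le a$, and use $h(u)\ge0$ otherwise.
This proves the first bound. The second follows from $\P\{|U|\le1\}\ge0.6$ and
$R^*\ge0$.
\end{proof}

\begin{remark}[Covariance structure]
The parameters of the moves may be any random vector $r\in(-1,1)^n$. The
alternative is then the corresponding mixture of centered normal laws with unit
variances and correlations $r_ir_j$. With $r'$ an independent copy of $r$, the
same proof applies and~\eqref{eq:return} becomes
$\E_0L_u^2=\E\prod_i m_{r_ir_i'}(u,u)$. For instance, multiplying all the
parameters in our chain by one uniform random sign leaves $\P_1$ unchanged and
gives
\[
\E_0L_u^2=\E\Bigl[(1-\rho^2)^{-Z/2}e^{-\rho\xi u^2Z}\cosh(\xi u^2Z)\Bigr],
\qquad \xi=\frac{\rho}{1-\rho^2}.
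\]
This is the one-observation case of the formula obtained by integration in the
proof of the general lower bound of~\cite{ABL15}.
\end{remark}

\section{The generalized likelihood ratio test}\label{sec:glrt}

In this section $\cC$ consists of all sets of size $k\ge2$, and $\rho$ does not
depend on $n$. Since $\det\bA_S$ is the same for all $S$, the GLRT rejects when
\[
\max_{S\in\cC}X^T(\bI-\bA_S^{-1})X
\]
exceeds a threshold. Theorem~3.1 of~\cite{ABL12} states that its risk stays away
from zero when $\rho<0.6$ and $k=o(n^{0.7})$. Neither numerical restriction is
needed.

\begin{theorem}\label{thm:glrt}
Fix $\rho\in(0,1)$ and let $2\le k=o(n)$. For every sequence of thresholds, the
GLRT $f_n$ for the class of all $k$-sets satisfies
$\liminf_{n\to\infty}R(f_n)\ge1$.
\end{theorem}

We defer the proof to the Appendix. As in~\cite{ABL12}, we couple the two
hypotheses and exchange the contaminated coordinates for others. The
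simplification comes from using a maximal coupling, which confines the altered
values to an interval that does not grow with $n$.

For comparison, $(\sum_iX_i)^2$ has law $n\chi_1^2$ under $\P_0$ and
$(n+\rho k(k-1))\chi_1^2$ under $\P_S$. As observed in~\cite{ABL12}, it
therefore yields a test with vanishing risk when $k^2/n\to\infty$. Thus, for
fixed $\rho$, the GLRT is powerless throughout the range $\sqrt n\ll k\ll n$, in
which reliable detection is possible.

\appendix
\section*{Appendix: Proof of Theorem~\ref{thm:glrt}}

We rewrite the statistic, construct the coupling, and compare the two values of
the statistic.

\medskip\noindent\emph{The statistic.}
Put $\lambda=1+\rho(k-1)$ and $b=k-\lambda=(1-\rho)(k-1)$. The block of
$\bA_S^{-1}$ indexed by $S$ is $(\bI-\rho\one\one^T/\lambda)/(1-\rho)$. Using
$s^2/\lambda=\max_\theta(2\theta s-\lambda\theta^2)$, we get
\[
\frac{1-\rho}{\rho}\,x^T(\bI-\bA_S^{-1})x
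=\frac1\lambda\Bigl(\sum_{i\in S}x_i\Bigr)^2-\sum_{i\in S}x_i^2
=\max_{\theta\in\R}g(x,S,\theta),
\]
where
\[
g(x,S,\theta)=b\theta^2-\sum_{i\in S}(x_i-\theta)^2 .
\]
So $f_n$ rejects when $G(X):=\max_{S,\theta}g(X,S,\theta)$ exceeds some $t_n$.
As $G$ is invariant under permutations of the coordinates, we may replace $\P_1$
by $\P_{\{1,\dots,k\}}$. This law is the mixture $\E Q_U$, where under $Q_u$ the
coordinates are independent, the first $k$ being $\cN(\sqrt\rho\,u,1-\rho)$ and
the others standard normal. Hence
\[
R(f_n)=\E h_n(U),\qquad h_n(u)=\P_0\{G>t_n\}+Q_u\{G\le t_n\}.
\]
By Fatou's lemma, it suffices to show that $\liminf h_n(u)\ge1$ for each fixed
$u$.

\medskip\noindent\emph{The coupling.}
Let $q$ be the density of $\cN(\sqrt\rho\,u,1-\rho)$. Its variance is less than
one, so there is $c=c(u,\rho)>0$ with $q\le\phi$ outside $[-c,c]$. Construct
$X\sim\P_0$ and $X'\sim Q_u$ independently across coordinates. For $i>k$, take
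$X_i'=X_i$. For $i\le k$, with probability $\int\min(q,\phi)$ draw a common
value $X_i=X_i'$ with density proportional to $\min(q,\phi)$. Otherwise, draw
$X_i$ and $X_i'$ with densities proportional to $(\phi-q)_+$ and $(q-\phi)_+$,
respectively. Then $X_i'\ne X_i$ implies $i\le k$ and $|X_i'|\le c$.

Define $d>0$ by $d^2=(c+1)^2+2/(1-\rho)$. Let $\Omega$ be the event that each of
the intervals
\[
[-c-1,-c],\qquad [c,c+1],\qquad [d,d+1]
\]
contains at least $k$ of $X_{k+1},\dots,X_n$. These intervals do not depend on
$n$, and $k=o(n)$, so $\P(\Omega)\to1$ by the law of large numbers.

\medskip\noindent\emph{The comparison.}
We claim that $G(X')\le G(X)$ on $\Omega$. Let $(S,\theta)$ attain $G(X')$. If
$|\theta|\le c+1$, then
\[
G(X')\le b(c+1)^2=bd^2-2(k-1)\le bd^2-k\le G(X).
\]
The last inequality comes from evaluating $g$ at the center $d$ and at $k$
coordinates of $X$ lying in $[d,d+1]$.

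Suppose next that $\theta>c+1$; the case $\theta<-c-1$ is symmetric. Let $j$ be
the number of indices $i\in S$ with $X_i'\ne X_i$. Then $S$ has at most $k-j$
indices larger than $k$, so at least $j$ indices $i>k$ outside $S$ satisfy
$X_i'=X_i\in[c,c+1]$. Each of these values is at least as close to $\theta$ as
any point of $[-c,c]$. Substituting $j$ such indices for the $j$ altered ones
gives a $k$-set $\tilde S$ with
\[
G(X')\le g(X',\tilde S,\theta)=g(X,\tilde S,\theta)\le G(X),
\]
which proves the claim.

On $\Omega$, therefore, at least one of the events $\{G(X)>t_n\}$ and
$\{G(X')\le t_n\}$ occurs. Thus $h_n(u)\ge\P(\Omega)\to1$. \qed

\end{document}
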